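\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb,esint}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\be}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\def\e{\varepsilon}
\def\Om{\Omega}
\def\om{\omega}
\numberwithin{equation}{section}

\title{Darcy's law and the Reynolds equation in random media with arbitrary pore geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by filtration and by leakage between rough surfaces, we study the Stokes flow in a stationary ergodic porous medium or thin film whose microstructure has size $\e\ll1$. We only assume that the pore space has at most one unbounded component, finite mean volume and finite mean torsion. No regularity, mixing or quantitative connectivity is required. We first show that, in every open set, truncating a pressure increases the $H^{-1}$ norm of its gradient at most by a dimensional factor. Then we derive Darcy's law almost surely, whenever the permeability matrix is invertible or has rank at most one. This covers planar media, films with contact zones and isotropic media, among them overlapping balls of any density. Moreover, in the only remaining three-dimensional case, that of rank two, we construct a connected medium for which Darcy's law is false.
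\end{abstract}

\section{Introduction}

Darcy's law says that the mean velocity of a viscous fluid filtering through a porous solid is a linear function of the driving force. Its counterpart for the gap between two rough surfaces is the Reynolds equation. Both are applied to soils, rocks, fractures and seals, whose microstructure is random and very irregular. Grains overlap, surfaces touch, and the pore space contains closed cavities, long dead ends and arbitrarily narrow throats.

We treat the two situations together. Let $d\ge2$ and $1\le m\le d$. We write $x=(x',x'')\in\br^m\times\br^{d-m}$ and identify $\br^m$ with $\br^m\times\{0\}$. The pore space is a random open set $\cF\subset\br^d$, stationary and ergodic under the translations of $\br^m$. Thus $m=d$ describes a porous medium and $m=d-1$ a film whose roughness and thickness are of the same order. The velocity $u^\e$ and the pressure $p^\e$ satisfy
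\begin{gather}
-\e^2\Delta u^\e+\nabla p^\e=f(x'),\qquad \dv u^\e=0\qquad\text{in }\Om^\e=\e\cF\cap(D\times\br^{d-m}),\label{stokes}\\
u^\e=0\qquad\text{on }\partial\Om^\e,\label{noslip}
\end{gather}
where $D\subset\br^m$ is a bounded connected Lipschitz domain and $f\in L^\infty(D)^m$. The expected limit is
\begin{equation}\label{darcy}
u^0=K(f-\nabla p^0),\quad \dv u^0=0\quad\text{in }D,\qquad u^0\cdot n=0\quad\text{on }\partial D,
\end{equation}
with a constant permeability matrix $K$.

For periodic media, (\ref{darcy}) was proved by Tartar \cite{Tartar} and, for a connected solid part, by Allaire \cite{Allaire}; sharp rates are given in \cite{Shen}. Periodic rough films were treated by Bayada and Chambat \cite{BC}, and by Boukrouche and Paoli \cite{BP} for an unsteady micropolar fluid. In the random case the formal derivation is in \cite{RT}. The result closest to ours is that of Beliaev and Kozlov \cite{BK}, who proved (\ref{darcy}) under a quantitative connectivity hypothesis on the pore space. See also \cite{Wright} for convergence in the mean and \cite{Giunti} for obstacles of vanishing volume fraction.

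For scalar equations, homogenization theorems are available with no quantitative connectivity at all \cite{ZP,Fag}. As far as we know, it has remained open whether the same is true of Darcy's law, even for overlapping balls of arbitrary density. The obstacle is the pressure. No uniform bound for it is available in any Lebesgue space, and there is no maximum principle to replace such a bound.

We answer this question. We assume that $\cF$ has at most one unbounded component, and we impose a first moment condition, which restricts large pores but not narrow ones. We prove that Darcy's law holds almost surely if $K$ has rank $0$, $1$ or $m$. This is no restriction when $m=2$ or when the medium is isotropic. For $m=d=3$ and rank $2$ we show that the law can fail.

Our argument resembles the treatment of the pressure in \cite{BP}. There the equation is tested with oscillating fields adapted to the wall, one of which carries a prescribed flux along the film. This shows that the limit pressure ignores the fast variables and has a square integrable gradient, and cell problems then give the Reynolds equation. We use flux-carrying test fields in the dyadic cubes of an arbitrary open set, and we split any pressure into a cellwise constant part and an $L^2$ remainder. Such splittings are known in thin domains \cite{CLS}, and a version with distance weights, related to Hardy's inequality, appears in \cite{XXG}. Here the constants depend on the dimension only. Our test fields are superpositions of segments, as in Bogovski\u{\i}'s formula \cite{Bog}, and their regularity comes from velocity averaging \cite{GLPS}. The scalar estimates are in the spirit of Maz'ya's capacitary inequalities \cite{Mazya}, and the final passage to the limit uses Tartar's oscillating test functions.

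The plan is the following. In Section \ref{s2} we state the assumptions and define $K$ through auxiliary problems. In Section \ref{s3}, which is deterministic, we prove the truncation estimate, Theorem \ref{trunc}. In Section \ref{s4} we obtain convergence properties of the velocity in Proposition \ref{pvel} and of the pressure in Propositions \ref{pbdd} and \ref{ppre}. In Section \ref{s5} we derive the limit problem in Theorem \ref{main}, give examples in Corollary \ref{examples}, and construct the counterexample in Theorem \ref{counter}. Section \ref{s6} indicates two extensions.

\section{Functional framework and auxiliary problems}\label{s2}

Let $(a,\om)\mapsto a\om$ be a measurable, measure preserving and ergodic action of $\br^m$ on a probability space. A \emph{stationary field} is a measurable function $g(\om,y)$, $y\in\br^d$, with $g(a\om,y)=g(\om,y+a)$. We assume that ${\rm dist}(y,\br^d\setminus\cF(\om))$ is such a field. We set
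\[
\langle g\rangle=\be\int_{(0,1)^m\times\br^{d-m}}g\,dy,\qquad g_\e(x)=g(\om,x/\e),
\]
\[
d\lambda=\e^{m-d}dx,\qquad \overline v(x')=\e^{m-d}\int v(x',x'')\,dx''.
\]
By the ergodic theorem \cite[Chapter 7]{JKO}, if $\langle|g|\rangle<\infty$ then almost surely
\begin{equation}\label{erg}
\overline{g_\e}\rightharpoonup\langle g\rangle\quad\text{weakly in }L^1_{loc}(\br^m).
\end{equation}
Likewise $X((x'/\e)\om)\rightharpoonup\be X$ for an integrable random variable $X$. We will use this for countably many fields, chosen independently of $\om$, and we fix $\om$ in the corresponding set of full measure.

For a smooth open set $O\Subset\cF$, let $\tau_O\in H^1_0(O)$ solve $-\Delta\tau_O=1$. Functions of $H^1_0$ are always extended by zero. The torsion function $\tau=\sup_O\tau_O$ is a stationary field. Our assumptions are
\begin{align}
&\text{almost surely, $\cF$ has at most one unbounded component;}\label{H1}\\
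&\langle 1_{\cF}+\tau\rangle<\infty.\label{H2}
\end{align}
We denote the unbounded component, possibly empty, by $\cC$, and we put $\cC^\e=\Om^\e\cap\e\cC$. On $H^1_0(\Om^\e)$ we use the inner product $(v,w)_\e=\e^2\int\nabla v:\nabla w\,d\lambda$ and its norm $|w|_\e$.

\begin{lemma}\label{lweight}
We have $\e^2\sup_{D\times\br^{d-m}}\tau_\e\to0$. For $w\in H^1_0(\Om^\e)$ and measurable $E\subset D$,
\begin{equation}\label{weight}
\int_{\Om^\e}\frac{w^2}{\tau_\e}d\lambda\le|w|_\e^2,\quad
\int_E\overline{|w|}\le\Bigl(\int_E\overline{\tau_\e}\Bigr)^{1/2}|w|_\e,\quad
\|\e w\|_{L^2(\lambda)}\le o(1)|w|_\e .
\end{equation}
\end{lemma}
\begin{proof}
Since $\Delta\tau_O\ge-1$ in $\br^d$, the mean value inequality and (\ref{erg}) give, for $x'\in D$ and $r\le1$,
\[
\e^2\tau_\e(x)\le r^2+\fint_{B(x,r)}\e^2\tau_\e\le r^2+Cr^{-d}\e^2 .
\]
This proves the first claim. Testing $-\Delta\tau_O=1$ with $w^2/\tau_O$, $w\in C_c^\infty(O)$, gives $\int w^2/\tau\le\int|\nabla w|^2$. The first inequality follows by scaling and density, and it implies the other two.
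\end{proof}

By the Lax--Milgram theorem there is a unique divergence free $u^\e\in H^1_0(\Om^\e)^d$ such that $(u^\e,w)_\e=\int f\cdot w\,d\lambda$ for all divergence free $w\in H_0^1(\Om^\e)^d$. De Rham's theorem \cite{Temam} provides $p^\e\in L^2_{loc}(\Om^\e)$, with an arbitrary constant in each component. For $q\in L^2_{loc}(\Om^\e)$ and $w\in C_c^\infty(\Om^\e)^d$ we write
\[
[q,w]=-\int q\dv w\,d\lambda,
\]
and we extend $[q,\cdot]$ to $H^1_0(\Om^\e)^d$ whenever it is continuous. If $q$ is bounded the formula remains valid, because $\Om^\e$ has finite measure. Thus
\begin{gather}
(u^\e,w)_\e+[p^\e,w]=\int f\cdot w\,d\lambda\qquad\forall w\in H^1_0(\Om^\e)^d,\label{var}\\
|u^\e|_\e^2=\int f\cdot u^\e d\lambda\le C,\qquad |[p^\e,w]|\le C|w|_\e.\label{apriori}
\end{gather}

Let $\cF_\delta=\{y:{\rm dist}(y,\br^d\setminus\cF)>\delta,\ |y''|<1/\delta\}$. Let $\mathcal D$ be the space of stationary fields which are bounded and Lipschitz, uniformly in $\om$, and vanish outside some $\cF_\delta$. Applying $\int w^2/\tau\le\int|\nabla w|^2$ to $\Phi\in\mathcal D$ times a slowly varying cut-off, we get
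\[
\langle\Phi^2/\tau\rangle\le\|\Phi\|^2:=\langle|\nabla\Phi|^2\rangle,\qquad\langle|\Phi|\rangle^2\le\langle\tau\rangle\|\Phi\|^2 .
\]
So the completion $\mathcal H$ of $\mathcal D$ for this norm is a space of integrable stationary fields. The proof of Lemma \ref{lweight} shows that $\tau$ is bounded on each cylinder $\{|y'|<L\}$. Hence every $U\in\mathcal H$ is almost surely a limit of elements of $\mathcal D$ in $H^1$ of each cylinder. By Lemma \ref{lweight} and (\ref{erg}), for $\varphi\in C_c^\infty(D)$,
\begin{equation}\label{osc}
\varphi U_\e\in H^1_0(\Om^\e),\qquad\|\e U_\e\|_{L^2(\Om^\e,\lambda)}\to0,\qquad|\varphi U_\e|_\e\to\|\varphi\|_{L^2}\|U\| .
\end{equation}

Let $\mathcal V=\{U\in\mathcal H^d:\dv U=0\}$. For $1\le j\le m$ we define $U^j\in\mathcal V$ as the unique solution of the auxiliary problem
\begin{equation}\label{cell}
\langle\nabla U^j:\nabla\Phi\rangle=\langle\Phi_j\rangle\qquad\forall\Phi\in\mathcal V .
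\end{equation}
The permeability is the symmetric nonnegative $m\times m$ matrix
\[
K_{ij}=\langle\nabla U^i:\nabla U^j\rangle=\langle U^j_i\rangle .
\]

\begin{proposition}\label{pcell}
The fields $U^j$ vanish outside $\cC$. Moreover there are $U^{j,n}\to U^j$ in $\mathcal H^d$ and square integrable stationary fields $\pi^{j,n}$ such that, almost surely,
\begin{equation}\label{penal}
-\Delta U^{j,n}+\nabla\pi^{j,n}=e_j\quad\text{in }\cF .
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the union of the components of diameter at most $n$. Multiplication by $1_{\mathcal G}$ preserves $\mathcal D$, so $V=U^j1_{\mathcal G}\in\mathcal V$. The integral of $V$ over each component is zero, since $V$ is divergence free and belongs to $H^1_0$ there. Hence
\[
\Bigl|\int_{|y'|<L}V\Bigr|\le\int_{L-n\le|y'|\le L+n}|V| .
\]
Taking expectations and letting $L\to\infty$ gives $\langle V\rangle=0$. Then (\ref{cell}) with $\Phi=V$ gives $V=0$.

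Next we penalize the constraint. Let $U^{j,n}\in\mathcal H^d$ solve
\[
\langle\nabla U^{j,n}:\nabla\Phi\rangle+n\langle\dv U^{j,n}\dv\Phi\rangle=\langle\Phi_j\rangle\qquad\forall\Phi\in\mathcal H^d,
\]
and let $\pi^{j,n}=-n\dv U^{j,n}$. This sequence is bounded in $\mathcal H^d$, its weak limit points solve (\ref{cell}), and $\|U^{j,n}\|^2\le\langle U^{j,n}_j\rangle\to\|U^j\|^2$. So it converges strongly. Finally let $\psi\in C_c^\infty(\br^d)^d$, and let $X$ be a bounded random variable which vanishes unless ${\rm supp}\,\psi\subset\cF_\delta$. Then $\Phi(\om,y)=\int_{\br^m}X(a\om)\psi(y-a)da$ belongs to $\mathcal D^d$, and $\langle g\cdot\Phi\rangle=\be[X\int g\cdot\psi]$ for stationary $g$. These test fields give (\ref{penal}).
\end{proof}

\section{Uniform estimates of the truncated pressure}\label{s3}

For an open set $\Om\subset\br^d$ and $p\in L^2_{loc}(\Om)$, let
\[
\|\nabla p\|_{-1}=\sup\Bigl\{\int p\dv w:\ w\in C_c^\infty(\Om)^d,\ \|\nabla w\|_2\le1\Bigr\}.
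\]
Our goal is to show that this quantity is stable under truncation of $p$. In this section all constants depend on $d$ only. We denote by $M$ the uncentred maximal operator, and we put $s=2d/(d+1)\in[4/3,2)$ and $M_sg=(M|g|^s)^{1/s}$. Both operators are bounded on $L^2$ \cite{Stein}.

We begin with transport along segments. For a bounded function $k(x,y)$ with compact support, define the vector field
\[
\mathcal Tk(z)=\int_{\br^d}\int_0^1v\,k(z-tv,z+(1-t)v)\,dt\,dv .
\]
It is carried by the segments $[x,y]$ with $k(x,y)\ne0$. Since $\int\nabla\varphi\cdot\mathcal Tk=\iint k(x,y)(\varphi(y)-\varphi(x))$, we have
\begin{equation}\label{divT}
\dv\mathcal Tk=\int k(\cdot,y)\,dy-\int k(x,\cdot)\,dx .
\end{equation}

For a function $F$ of $n\le3$ points of $\br^d$, let $\delta_bF=F(\cdot+b,\dots,\cdot+b)-F$. We say that $F$ is \emph{$\kappa$-small} if $|F|\le C$ and, for every $r$,
\[
\int_{B(0,r)^n}|F|^2+\int_{|b|<1}\Bigl(\int_{B(0,r)^n}|\delta_bF|^2\Bigr)\frac{db}{|b|^{d+1}}\le C_r\kappa^2 .
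\]
Constants of size $O(\kappa)$ are $\kappa$-small. It is immediate that the property is preserved when we add a dummy variable, multiply by a fixed bounded Lipschitz function, or integrate out a variable in which the support lies in a fixed ball. It is also preserved by $(F_1,\dots,F_l)\mapsto\Psi(F_1,\dots,F_l)$ if $\Psi$ is locally Lipschitz and $\Psi(0)=0$.

\begin{lemma}\label{lseg}
{\rm(i)} Let $W\ge0$ be continuous with compact support, and $\|W\|_{H^1}\le C\kappa$. Then $(x,y)\mapsto\min(1,2\max_{[x,y]}W)$ is $\kappa$-small.

{\rm(ii)} If $k$ is $\kappa$-small and supported in a fixed ball, then $\|\mathcal Tk\|_{H^1}\le C\kappa$.
\end{lemma}
\begin{proof}
(i) Fix $v=y-x$ in a bounded set and put $F^v(x)=\max_{0\le t\le1}|F(x+tv)|$. Integration along segments gives $\|F^v\|_2^2\le\|F\|_2^2+2|v|\,\|F\|_2\|\nabla F\|_2$. Let $W=\sum_{j\ge0}W_j$ be the Littlewood--Paley decomposition, which converges uniformly. The numbers $a_j=2^j\|W_j\|_2$ satisfy $\sum a_j^2\le C\kappa^2$, so $\|W^v\|_2\le C\sum2^{-j/2}a_j\le C\kappa$. Moreover $|\delta_b(W^v)|\le\sum_j(\delta_bW_j)^v$. For $2^{-l-1}\le|b|<2^{-l}$ we deduce
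\[
2^{l/2}\|\delta_b(W^v)\|_2\le C\sum_j2^{(l-j)/2}\min(1,2^{j-l})\,a_j=C\sum_j2^{-|l-j|/2}a_j .
\]
We square, sum over $l\ge0$ by Young's inequality, and integrate in $v$.

(ii) With $k_v(x)=k(x,x+v)$ we have $\widehat{\mathcal Tk}(\xi)=\int v\,\widehat{k_v}(\xi)\int_0^1e^{-itv\cdot\xi}dt\,dv$. Since $\int_{|v|\le C}\min(1,|v\cdot\xi|^{-2})dv\le C/(1+|\xi|)$, the Cauchy--Schwarz inequality gives
\[
(1+|\xi|)^2|\widehat{\mathcal Tk}(\xi)|^2\le C(1+|\xi|)\int|\widehat{k_v}(\xi)|^2dv .
\]
Hence $\|\mathcal Tk\|_{H^1}^2\le C\int\|k_v\|_{H^{1/2}}^2dv\le C\kappa^2$.
\end{proof}

Up to Proposition \ref{pdec} included, $\Om$ is a bounded open set with smooth boundary, and $p\in L^2_{loc}(\Om)$ and $G\in L^2(\br^d)^{d\times d}$ satisfy
\begin{equation}\label{pG}
\int p\dv w=\int G:\nabla w\quad\text{for all $w\in H^1(\br^d)^d$ with compact support in }\Om .
\end{equation}
For a dyadic cube $Q$ with side $\ell_Q$ and centre $x_Q$ we put
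\[
B_Q=\overline B(x_Q,\Lambda\ell_Q),\qquad Q^*=B(x_Q,4\Lambda\ell_Q),\qquad\Lambda=5\sqrt d .
\]
These balls increase with $Q$. The resistance of the walls near $Q$ is measured by the scalar cell problem
\[
c_Q=\min\Bigl\{\fint_{Q^*}\ell_Q^2|\nabla h|^2+(1-h)^2:\ h\in H^1(Q^*),\ h=0\text{ a.e. outside }\Om\Bigr\}\in[0,1].
\]
The minimizer $h_Q$ takes values in $[0,1]$ and is continuous in $Q^*$. Let $S_Q=\{x\in B_Q:h_Q(x)\ge1/4\}$, a compact subset of $\Om$. If $v\in H^1(Q^*)$ vanishes outside $\Om$, we may take $h=v/\fint_{Q^*}v$ when this mean is not zero. With the Poincar\'e--Wirtinger inequality we obtain
\begin{equation}\label{poinc}
c_Q\int_{Q^*}v^2\le C\ell_Q^2\int_{Q^*}|\nabla v|^2 .
\end{equation}
A constant $\eta=\eta(d)<1/2$ will be fixed below.

\begin{lemma}\label{lscal}
{\rm(i)} If $x\in S_P$, then $\sum\{c_Q:\ x\in B_Q,\ \ell_Q\le\ell_P\}\le C$.

{\rm(ii)} For $w\in C_c^\infty(\Om)$ there are numbers $\beta_Q$ such that $\sum_Q|Q|\beta_Q^2\le C\|\nabla w\|_2^2$ and
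\[
\ell_Q^{-1}\fint_Q|w|\le C\bigl(\beta_Q+\inf_QM_s\nabla w\bigr)\quad\text{whenever }c_Q>\eta .
\]
\end{lemma}
\begin{proof}
(i) We scale to $\ell_P=1$ and write $h=h_P$. Testing the Euler--Lagrange equation with $h\varphi$ gives
\[
\Delta(h^2)=2|\nabla h|^2-2h(1-h)\ge2|\nabla h|^2-1\quad\text{in }P^*.
\]
For $r\le1$, the mean of $h^2$ over $\partial B(x,r)$ equals $h(x)^2+|S^{d-1}|^{-1}\int_0^rt^{1-d}\int_{B(x,t)}\Delta(h^2)\,dt$. So it is at least $1/16-r^2$. As it is also at most $1$,
\[
\int_0^1t^{1-d}\int_{B(x,t)}|\nabla h|^2\,dt\le C .
\]
If $x\in B_Q$ and $\ell_Q\le1/(10\Lambda)$, then $B(x,\ell_Q)\subset Q^*\subset B(x,5\Lambda\ell_Q)$. Thus $\fint_{Q^*}h^2\ge1/C$, and (\ref{poinc}) yields
\[
c_Q\le C\int_{5\Lambda\ell_Q}^{10\Lambda\ell_Q}t^{1-d}\int_{B(x,t)}|\nabla h|^2\,dt .
\]
Each generation has a bounded number of cubes with $x\in B_Q$. We sum, and use $c_Q\le1$ for the remaining cubes.

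(ii) Let $v_\ell\in H^1_0(\Om)$ solve $v_\ell-\ell^2\Delta v_\ell=w$, and put $\beta_Q^2=\ell_Q^{-2}\fint_{2Q^*}|v_{\ell_Q}-w|^2$. For $t>0$ we have $\sum_{\ell\in2^{\bz}}\ell^2t^2/(1+\ell^2t)^2\le Ct$. The spectral theorem therefore gives the bound on $\sum|Q|\beta_Q^2$.

Now we scale to $\ell_Q=1$ and write $v=v_1$. Let $a$ be the mean of $w$ over $2Q^*$, and $b=\|w-a\|_{L^2(2Q^*)}+\|v-w\|_{L^2(2Q^*)}$. If $\zeta\in C_c^\infty(2Q^*)$ is a cut-off equal to $1$ on $Q^*$, then
\[
\int\zeta|\nabla v|^2=\int\zeta v(w-v)+\frac12\int(v^2-a^2)\Delta\zeta\le C(|a|+b)b .
\]
With (\ref{poinc}) we get $a^2\le C\|v\|^2_{L^2(Q^*)}+Cb^2\le C\eta^{-1}(|a|+b)b$. Hence $|a|\le Cb$ and $\fint_Q|w|\le Cb$. The Sobolev--Poincar\'e inequality $\|w-a\|_{L^2(2Q^*)}\le C\|\nabla w\|_{L^s(2Q^*)}$ concludes the proof.
\end{proof}

We now sort the cubes into families. Let $\mu_P=(\ell_P^2|\nabla h_P|^2+(1-h_P)^2)1_{P^*}$. By the weak type estimate for $M$, we can fix $A=A(d)$ such that $|\{M\mu_P>Ac_P\}|\le|P|/2$ for all $P$. We start from a generation of cubes so large that $c_Q>1/2$, we declare them \emph{blocked}, and we discard all larger cubes. Going down, we apply the following rule.
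\begin{itemize}
\item If the parent of $Q$ belongs to the family of a root $P$ and $\fint_{Q^*}\mu_P\le Ac_P$, then $Q$ joins this family.
\item Otherwise, $Q$ is the \emph{root} and first member of a new family if $c_Q\le\eta$, and $Q$ is blocked if $c_Q>\eta$.
\end{itemize}
The members of the families are called \emph{active}. A cube with $Q^*\subset\Om$ is active, since $c_Q=0$. For an active cube $Q$ with root $P$ we put
\[
\alpha_Q=(\ell_Q/\ell_P)^{1/2},\qquad\kappa_Q=\sqrt{c_P}\,\alpha_Q^2\le\sqrt\eta\,\alpha_Q^2 .
\]

\begin{lemma}\label{lcarl}
For every measurable $g\ge0$, we have $\sum_{Q\ \rm active}\alpha_Q|Q|\inf_Qg\le C\int g$.
\end{lemma}
\begin{proof}
Let $P$ be a root. If $x\in P$ and $M\mu_P(x)\le Ac_P$, all the subcubes of $P$ containing $x$ belong to the family of $P$. These points fill at least half of $P$, and the sets obtained from different roots are disjoint. So the roots contained in a cube $Q_0$ have total volume at most $2|Q_0|$. The family of $P$ contributes at most $C|P|$ to $\sum\alpha_Q|Q|$. The cubes $Q\subset Q_0$ whose root contains $Q_0$ satisfy $\alpha_Q\le(\ell_Q/\ell_{Q_0})^{1/2}$. Hence $\sum_{Q\subset Q_0}\alpha_Q|Q|\le C|Q_0|$. We apply this to the maximal cubes with $\inf_{Q_0}g>t$ and integrate in $t$.
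\end{proof}

Next we attach a pressure to each active cube $Q$ with root $P$. Let $W_Q=\zeta_Q(1-2h_P)_+$, where $\zeta_Q\in C_c^\infty(Q^*)$ is a standard cut-off equal to $1$ on $B_Q$. If $A\eta\le1/4$, the mean of $h_P$ over $Q^*$ is at least $1/2$, so $W_Q\le2|h_P-\fint_{Q^*}h_P|$. Therefore
\begin{equation}\label{Wsmall}
\fint_{Q^*}W_Q^2+\ell_Q^2|\nabla W_Q|^2\le C\ell_Q^2\fint_{Q^*}|\nabla h_P|^2\le C\kappa_Q^2 .
\end{equation}
The set $Z_Q=B_Q\cap\{W_Q\le1/2\}$ is contained in $S_P$, and $|B_Q\setminus Z_Q|\le C\kappa_Q^2|Q|$.

Fix a radial probability density $\phi\in C_c^\infty(B(0,1))$, and a nonnegative $\gamma\in C_c^\infty(\br^d)$ with $\gamma\ge2^{d+2}\max\phi$ on $\overline B(0,\Lambda)$. For $a\in Q$ let $\phi_{Q,a}=\ell_Q^{-d}\phi((\cdot-a)/\ell_Q)$ and $\gamma_Q=\ell_Q^{-d}\gamma((\cdot-x_Q)/\ell_Q)$. We define
\[
\sigma_Q(x,z)=\min\bigl(1,2\max_{[x,z]}W_Q\bigr),\qquad\chi_Q(x)=\Bigl(1-\int\gamma_Q(z)\sigma_Q(x,z)\,dz\Bigr)_+ .
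\]
Thus $\chi_Q$ selects the points from which most segments avoid the walls. After scaling to $\ell_Q=1$, the functions $\sigma_Q$ and $1-\chi_Q$ are $\kappa_Q$-small by (\ref{Wsmall}) and Lemma \ref{lseg}, with constants independent of $\eta$. So $\int\chi_Q\phi_{Q,a}\ge1-C\kappa_Q$. We fix $\eta$ so small that this is at least $1/2$, and we put
\[
\nu_{Q,a}=\frac{\chi_Q\phi_{Q,a}}{\int\chi_Q\phi_{Q,a}},\qquad p_Q(a)=\int p\,\nu_{Q,a}.
\]
This makes sense because $\nu_{Q,a}$ is supported in $Z_Q$. Finally let $r(x)=\max\{\ell_P:x\in S_P\}$, with $r(x)=0$ if there is no such cube, and
\[
Y_Q=\{x\in B_Q:r(x)\ge\ell_Q/2\},\qquad e_Q=\kappa_Q|Q|^{-1/2}\|G\|_{L^2(Y_Q)}+\alpha_Q\inf_QM_sG .
\]

\begin{lemma}\label{ledge}
Let $Q,Q'$ be active cubes whose closures meet, with $\ell_{Q'}\in\{\ell_Q,2\ell_Q\}$. Let $a\in Q$, $a'\in Q'$ and $V^0=\mathcal T(\phi_{Q,a}\otimes\phi_{Q,a}+\phi_{Q,a}\otimes\phi_{Q',a'})$. Then
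\[
\Bigl|p_Q(a)-p_{Q'}(a')-\int G:\nabla V^0\Bigr|\le C(e_Q+e_{Q'}).
\]
\end{lemma}
\begin{proof}
We construct a field which carries a unit flux from $\nu=\nu_{Q,a}$ to $\nu'=\nu_{Q',a'}$ without touching the walls. We scale to $\ell_Q=1$, $x_Q=0$, and write $\phi_1=\phi_{Q,a}$, $\phi_2=\phi_{Q',a'}$ and $\kappa=\kappa_Q+\kappa_{Q'}$. Both densities are supported in $B_Q\cap B_{Q'}$, and $4\phi_1\le\min(\gamma_Q,\gamma_{Q'})$. Hence
\[
n(x,y)=\int\phi_1(z)(1-\sigma_Q(x,z))(1-\sigma_{Q'}(y,z))\,dz\ge\frac12\quad\text{if }\nu(x)\nu'(y)>0 .
\]
So the probability density
\[
\varrho(x,z,y)=\nu(x)\phi_1(z)\nu'(y)\,\frac{(1-\sigma_Q(x,z))(1-\sigma_{Q'}(y,z))}{\max(n(x,y),1/2)}
\]
has marginals $\nu$ in $x$ and $\nu'$ in $y$. Let $k_1(x,z)=\int\varrho\,dy$, $k_2(z,y)=\int\varrho\,dx$ and $V=\mathcal T(k_1+k_2)$. By (\ref{divT}), $\dv V=\nu-\nu'$. Where $\varrho>0$ we have $[x,z]\subset Z_Q$ and $[z,y]\subset Z_{Q'}$. Thus $V$ is supported in the compact set
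\[
Z=(Z_Q\cup Z_{Q'})\cap B_Q\cap B_{Q'}\subset\Om\cap Y_Q\cap Y_{Q'} .
\]

The functions $\sigma_Q$, $\sigma_{Q'}$, $1-\chi_Q$, $1-\chi_{Q'}$ and $1-n$ are $\kappa$-small, and the normalizing constants are $1+O(\kappa)$. So $\varrho-\phi_1\otimes\phi_1\otimes\phi_2$ is $\kappa$-small, and Lemma \ref{lseg} gives $\|V-V^0\|_{H^1}\le C\kappa$. The field $V^0$ is smooth and supported in $B_Q\cap B_{Q'}$, with $|\nabla V^0|\le C$. We may therefore use $V$ in (\ref{pG}):
\[
p_Q(a)-p_{Q'}(a')-\int G:\nabla V^0=\int_ZG:\nabla(V-V^0)-\int_{(B_Q\cap B_{Q'})\setminus Z}G:\nabla V^0 .
\]
The first integral is bounded by $C\kappa\|G\|_{L^2(Z)}$. The second one is taken over a subset of $B_Q\setminus Z_Q$. Since $1-1/s\ge1/4$, H\"older's inequality bounds it by $C\kappa_Q^{1/2}\|G\|_{L^s(B_Q)}\le C\alpha_Q\inf_QM_sG$.
\end{proof}

\begin{proposition}\label{pdec}
There is a function $\tilde p$ on $\Om$, which near each compact subset is constant on the dyadic cubes of some generation, such that
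\[
\|p-\tilde p\|_{L^2(\Om)}\le C\|G\|_2,\qquad\int|w|\,d|\nabla\tilde p|\le C\|G\|_2\|\nabla w\|_2\quad\forall w\in C_c^\infty(\Om).
\]
\end{proposition}
\begin{proof}
We first sum the errors $e_Q$. Since $\kappa_Q^2/\alpha_Q=c_P(\ell_Q/\ell_P)^{3/2}$, summation within each family gives
\[
\sum_{Q\ \rm active}\frac{\kappa_Q^2}{\alpha_Q}1_{Y_Q}(x)\le C\sum_{P:\,x\in B_P}c_P\min\Bigl(1,\frac{r(x)}{\ell_P}\Bigr)^{3/2}\le C .
\]
Here we used Lemma \ref{lscal}(i) for $\ell_P\le r(x)$ and $c_P\le1$ for $\ell_P>r(x)$. With Lemma \ref{lcarl} we obtain $\sum|Q|e_Q^2/\alpha_Q\le C\|G\|_2^2$. Let $e=\sum e_Q1_Q$. For $g\ge0$, by Lemma \ref{lcarl} again,
\[
\int eg\le C\Bigl(\sum\frac{|Q|e_Q^2}{\alpha_Q}\Bigr)^{1/2}\Bigl(\sum\alpha_Q|Q|\inf_Q(Mg)^2\Bigr)^{1/2}\le C\|G\|_2\|g\|_2 .
\]
Define $\pi$ by $\hat\pi=|\xi|^{-2}\xi\cdot\hat G\xi$. Then $H=e+M\pi+MG$ satisfies $\|H\|_2\le C\|G\|_2$.

For two active cubes of the same size, equal or adjacent, Lemma \ref{ledge} gives
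\begin{equation}\label{horiz}
|p_Q(a)-p_{Q'}(a')|\le C\bigl(\inf_QH+\inf_{Q'}H\bigr).
\end{equation}
If $Q'$ is the parent of $Q$ and $a'=a$, then $V^0$ is a radial field about $a$. It is therefore the gradient of a test function, and
\[
\int G:\nabla V^0=\int\pi\dv V^0=\int\pi(\phi_{Q,a}-\phi_{Q',a}).
\]
These terms telescope. So if $Q\subset J$ and all the dyadic cubes from $Q$ to $J$ are active, then $|p_Q(a)-p_J(a)|\le CH(a)$ for $a\in Q$. With $p_Q=p_Q(x_Q)$ and (\ref{horiz}) we infer
\begin{equation}\label{vert}
|p_Q-p_J|\le C\inf_QH .
\end{equation}

For $x\in\Om$, let $J(x)$ be the largest cube containing $x$ which is active together with all its subcubes containing $x$. Its parent is blocked, so it is a root. We put $\tilde p(x)=p_{J(x)}$. Near a compact subset of $\Om$ all small cubes are active, so $\tilde p$ has the stated form. Letting $Q$ shrink to a Lebesgue point of $p$ in (\ref{vert}), we get $|p-\tilde p|\le CH$ almost everywhere. This is the first estimate.

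Consider now a face across which $\tilde p$ jumps, and nearby points $x,x'$ on its two sides. Write $J=J(x)\ne J'=J(x')$, with $\ell_J\le\ell_{J'}$. Let $Q'\ni x'$ have side $\ell_J$. All the cubes from $Q'$ to $J'$ are active. If $Q'=J$ we would have $J'=J$, because the parent of $J$ is blocked. So $Q'$ is adjacent to $J$ and the face lies in $\partial J$. By (\ref{horiz}) and (\ref{vert}),
\[
|p_J-p_{J'}|\le C\bigl(\inf_JH+\inf_{Q'}H\bigr)\le C\inf_JMH .
\]
The trace inequality in $J$ and Lemma \ref{lscal}(ii), applied to the parent $\hat J$, give
\[
\int|w|\,d|\nabla\tilde p|\le C\sum_J\inf_JMH\int_{\partial J}|w|\le C\sum_J|J|\bigl(\beta_{\hat J}+\inf_JM_s\nabla w\bigr)\inf_JMH .
\]
Since $\alpha_J=1$, we conclude with the Cauchy--Schwarz inequality and Lemma \ref{lcarl}.
\end{proof}

\begin{theorem}\label{trunc}
There is a constant $C_d$ such that, for every open set $\Om\subset\br^d$, every $p\in L^2_{loc}(\Om)$ and every $1$-Lipschitz function $T:\br\to\br$,
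\[
\|\nabla T(p)\|_{-1}\le C_d\|\nabla p\|_{-1}.
\]
\end{theorem}
\begin{proof}
If the right side is finite, Riesz's theorem gives (\ref{pG}) with $\|G\|_2=\|\nabla p\|_{-1}$. Given $w\in C_c^\infty(\Om)^d$, we apply Proposition \ref{pdec} in a smooth bounded open subset of $\Om$ which contains the support of $w$. The jumps of $T(\tilde p)$ do not exceed those of $\tilde p$, so
\[
\Bigl|\int T(p)\dv w\Bigr|\le\int|p-\tilde p|\,|\dv w|+\int|w|\,d|\nabla\tilde p|\le C\|G\|_2\|\nabla w\|_2 .
\]
\end{proof}

With (\ref{apriori}) we obtain the estimate that replaces a bound on $p^\e$:
\begin{equation}\label{key}
|[T(p^\e),w]|\le C|w|_\e\quad\text{for every $1$-Lipschitz }T,
\end{equation}
where $C$ is independent of $\e$ and $T$.

\section{Two-scale behaviour of the velocity and the pressure}\label{s4}

From now on $\e$ runs through a sequence tending to zero, and a prime denotes the first $m$ components of a vector.

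\begin{proposition}\label{pvel}
{\bf (Limit of the velocity)} Along a subsequence, $(\overline{u^\e})'\rightharpoonup u$ weakly in $L^1(D)^m$. The extension of $u$ by zero is divergence free in $\br^m$, and
\begin{equation}\label{recip}
(u^\e,\varphi U^j_\e)_\e\to\int_D\varphi u_j\qquad\forall\varphi\in C_c^\infty(D).
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{erg}), (\ref{weight}) and (\ref{apriori}), the sequence $\overline{u^\e}$ is equi-integrable, hence weakly compact. The identity $\int u^\e\cdot\nabla\psi\,d\lambda=0$, $\psi\in C_c^\infty(\br^m)$, passes to the limit. Now we rescale (\ref{penal}) and test it with $\varphi u^\e$. The terms containing $\nabla\varphi$ tend to zero, because $\|\e u^\e\|_{L^2(\lambda)}\to0$. As $\dv u^\e=0$, there remains
\[
\int\varphi\,(\nabla U^{j,n})_\e:\e\nabla u^\e\,d\lambda\to\int_D\varphi u_j .
\]
By (\ref{osc}), the left side differs from $(u^\e,\varphi U^j_\e)_\e$ by at most $C\|U^{j,n}-U^j\|+o(1)$. We let $n\to\infty$.
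\end{proof}

In the rest of this section $K$ is invertible. Then $\cC\neq\emptyset$ almost surely, by Proposition \ref{pcell} and ergodicity. We will use Ne\v cas's inequality \cite{Temam}: if $O$ is a connected finite union of open balls and $\nabla q=\dv G$ in $O$, then $\|q-\fint_Oq\|_{L^2(O)}\le C_O\|G\|_{L^2(O)}$. The constant is invariant under translations and dilations of $O$.

\begin{proposition}\label{pbdd}
{\bf (Limit of bounded pressures)} Assume that $|b^\e|\le k$ in $\Om^\e$ and $|[b^\e,w]|\le C_0|w|_\e$ for all $w$. Then there is $b\in H^1(D)$ such that, along a subsequence,
\begin{equation}\label{bconv}
\int_{\cC^\e}|b^\e-b|\,d\lambda\to0,\qquad[b^\e,\varphi U^j_\e]\to\int_D\varphi\,(K\nabla b)_j\quad\forall\varphi\in C_c^\infty(D).
\end{equation}
Moreover $\|\nabla b\|_{L^2(D)}\le CC_0$, where $C$ depends only on $K$.
\end{proposition}
\begin{proof}
We write $[b^\e,w]=\e\int G^\e:\nabla w\,d\lambda$ with $\|G^\e\|_{L^2(\lambda)}\le C_0$. Let $\rho_R$ be a standard even mollifier at scale $R\in\mathbb N$ in $\br^m$. For $x'$ in an open set $D'\Subset D$, define
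\[
\mathcal Av(x')=\int\rho_R(y')v(x'+\e y)\,dy=\rho_{R\e}*\overline v(x'),
\]
\[
B^\e=\frac{\mathcal A(b^\e1_{\cC^\e})}{\mathcal A1_{\cC^\e}},\qquad E^\e(x')=\mathcal A\bigl(|b^\e-B^\e(x')|1_{\cC^\e}\bigr)(x'),
\]
with $B^\e=0$ where the denominator vanishes.

\emph{Step 1: for fixed $R$, $E^\e\to0$ in $L^1(D')$.} Let $(O_i)$ enumerate the connected finite unions of rational balls, and let $\delta>0$ be rational. The random variable $X=\int_{\cC}\rho_R(y')dy$ is integrable. Since $\cC$ is connected, there is almost surely a first index $I$ such that
\[
\overline{O_I}\subset\cC,\qquad\int_{\cC\setminus O_I}\rho_R(y')\,dy\le\delta .
\]
If $I((x'/\e)\om)=i\le N$, we apply Ne\v cas's inequality in $x'+\e O_i$, which lies in $\Om^\e$ for small $\e$. Note that $E^\e\le2\mathcal A(|b^\e-c|1_{\cC^\e})$ for every constant $c$. In all cases we obtain
\[
E^\e(x')\le4k\delta+2k(X1_{I>N})((x'/\e)\om)+C_N\e\Bigl(\int_{|y|<C_N}|G^\e(x'+\e y)|^2dy\Bigr)^{1/2}.
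\]
The last term is $O(\e)$ in $L^2(D')$. We integrate and let $\e\to0$, then $N\to\infty$, then $\delta\to0$.

\emph{Step 2: compactness of $B^\e$.} We take $w=\varphi U^j_\e$ in the definition of $G^\e$. Since $\dv w=U^j_\e\cdot\nabla\varphi$ and $\|\e U^j_\e\|_{L^2(\Om^\e,\lambda)}\to0$, we find
\begin{equation}\label{divcurl}
\dv\bigl((\overline{b^\e U^j_\e})'+r^\e\bigr)=\overline{G^\e:(\nabla U^j)_\e}\quad\text{in }D,\qquad r^\e\to0\text{ in }L^1(D).
\end{equation}
The right side is bounded in $L^1(D)$. On the other hand, $U^j$ vanishes outside $\cC$, so for every $n$
\[
|\mathcal A(b^\e U^j_\e)'-B^\e Ke_j|\le nE^\e+2k\,\mathcal A\bigl((|U^j_\e|-n)_+\bigr)+k\,|\mathcal A(U^j_\e)'-Ke_j| .
\]
We integrate over $D'$ and let $\e\to0$, then $n\to\infty$. The upper limit is at most $k|D'|\,\be|\int\rho_R(y')(U^j)'dy-Ke_j|$. By the mean ergodic theorem this tends to zero as $R\to\infty$. We may thus let $R$ tend to infinity with $1/\e$, so slowly that $R\e\to0$ and that $E^\e$ and $\mathcal A(b^\e U^j_\e)'-B^\e Ke_j$ tend to zero in $L^1(D')$.

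We convolve (\ref{divcurl}) with $\rho_{R\e}$ and use $\dv(B^\e Ke_j)=(K\nabla B^\e)_j$. Since $K$ is invertible, for $\zeta\in C_c^\infty(D')$ we get
\[
\nabla(\zeta B^\e)=\mu^\e+\dv\mathcal E^\e,\qquad\|\mu^\e\|_{L^1}\le C,\quad\|\mathcal E^\e\|_{L^1}\to0 .
\]
For each $\e$, the functions $\mu^\e$ and $\mathcal E^\e$ are bounded and supported in $D'$. If $\Gamma$ is the fundamental solution of the Laplacian in $\br^m$, then
\[
\zeta B^\e=\sum_i\partial_i\Gamma*\mu_i^\e+\sum_{i,l}\partial_i\partial_l\Gamma*\mathcal E^\e_{il}.
\]
The first sum is precompact in $L^1_{loc}$. The second tends to zero in measure, by the weak type $(1,1)$ estimate for singular integrals \cite{Stein}. As $|B^\e|\le k$, a subsequence converges in $L^1_{loc}(D')$ to some $b$.

\emph{Step 3: conclusion.} Let $D''\Subset D'$ and $g^\e(z')=\int\rho_{R\e}(x'-z')|B^\e(x')-b(z')|dx'$. Then
\[
\int_{\cC^\e\cap\{x'\in D''\}}|b^\e-b|\,d\lambda\le\int_{D'}E^\e+\int_{D''}g^\e\,\overline{1_{\cC^\e}} .
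\]
This tends to zero, because $g^\e$ is bounded and tends to zero in measure, while $\overline{1_{\cC^\e}}$ is equi-integrable. Exhausting $D$, we obtain the first part of (\ref{bconv}). With $|U^j|\le n1_{\cC}+(|U^j|-n)_+$ and (\ref{erg}) it follows that
\[
[b^\e,\varphi U^j_\e]=-\int b^\e U^j_\e\cdot\nabla\varphi\,d\lambda\to-\int_Db\,Ke_j\cdot\nabla\varphi .
\]
By (\ref{osc}) the limit is at most $C_0\|U^j\|\,\|\varphi\|_{L^2}$. Hence $K\nabla b\in L^2(D)^m$, with the stated bound.
\end{proof}

We add a constant to $p^\e$ so that $0$ is a median of $p^\e$ on $\cC^\e$.

\begin{proposition}\label{ppre}
{\bf (Limit of the pressure)} There is $p^0\in H^1(D)$ with median $0$ such that, along a subsequence,
\begin{gather}
\lambda\bigl(\cC^\e\cap\{|p^\e-p^0|>t\}\bigr)\to0\qquad\forall t>0,\label{pmeas}\\
[p^\e,\varphi U^j_\e]\to\int_D\varphi\,(K\nabla p^0)_j\qquad\forall\varphi\in C_c^\infty(D).\label{pflux}
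\end{gather}
\end{proposition}
\begin{proof}
Let $T_k(t)=\max(-k,\min(t,k))$. By (\ref{key}) and a diagonal argument, Proposition \ref{pbdd} applies to $T_k(p^\e)$ for all $k\in\mathbb N$. The limits $b_k$ satisfy $\|\nabla b_k\|_{L^2}\le C$. The strong convergence in (\ref{bconv}) and (\ref{erg}) show that $0$ is a median of $b_k$ and that $b_k=T_k(b_l)$ for $l\ge k$. By Poincar\'e's inequality, $(b_k)$ is bounded in $H^1(D)$. So $b_k=T_k(p^0)$ with $p^0\in H^1(D)$, and
\begin{equation}\label{tight}
\limsup_{\e\to0}\lambda\bigl(\cC^\e\cap\{|p^\e|\ge k\}\bigr)\le\frac{\langle1_{\cC}\rangle}k\int_D|b_k|\le\frac Ck .
\end{equation}
This proves (\ref{pmeas}). With $r_k(t)=t-T_k(t)$, (\ref{pflux}) will follow from (\ref{bconv}) once we know that
\begin{equation}\label{tail}
\lim_{k\to\infty}\limsup_{\e\to0}|[r_k(p^\e),\varphi U^j_\e]|=0 .
\end{equation}

The functions $r_k$ are $1$-Lipschitz. By (\ref{key}) and (\ref{osc}), it is enough to prove (\ref{tail}) with $U^j$ replaced by the terms $\Phi\in\mathcal D^d$ of an approximating sequence, which we may take supported in $\cC$. For small $\e$, the support of $w=\varphi\Phi_\e$ is covered by balls $B_i\Subset\cC^\e$ of radius $\delta\e$ with bounded overlap, where $\delta$ depends on $\Phi$. Let $(\zeta_i)$ be a subordinate partition of unity with $|\dv(\zeta_iw)|\le C/\e$, and let $p_i$ be the mean of $p^\e$ over $B_i$. By (\ref{apriori}) and Ne\v cas's inequality, $\sum_i\int_{B_i}|p^\e-p_i|^2d\lambda\le C\e^2$. Moreover
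\[
|r_k(p^\e)-r_k(p_i)|\le|p^\e-p_i|\,1_{\{|p^\e|\ge k-1\}}+|p^\e-p_i|^2 .
\]
Since $\dv(\zeta_iw)$ has integral zero,
\[
|[r_k(p^\e),w]|\le\frac C\e\sum_i\int_{B_i}|r_k(p^\e)-r_k(p_i)|\,d\lambda\le C\lambda\bigl(\cC^\e\cap\{|p^\e|\ge k-1\}\bigr)^{1/2}+C\e .
\]
We conclude with (\ref{tight}).
\end{proof}

\section{The limit problem}\label{s5}

For any $K$, we call \emph{Darcy velocity} the unique minimizer $u^0$ of
\[
\int_D\Bigl(\frac12K^{-1}v\cdot v-f\cdot v\Bigr)
\]
among the fields $v\in L^2(D)^m$ with values in the range of $K$ whose extension by zero is divergence free. If $K$ is invertible, $u^0$ is given by (\ref{darcy}). If $K$ has rank at most one, then $u^0=0$, because an integrable divergence free field with a fixed direction vanishes.

\begin{theorem}\label{main}
Assume {\rm(\ref{H1})} and {\rm(\ref{H2})}, and let $K$ have rank $0$, $1$ or $m$. Then almost surely, as $\e\to0$,
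\[
(\overline{u^\e})'\rightharpoonup u^0\ \text{weakly in }L^1(D)^m,\qquad|u^\e|_\e^2\to\int_Df\cdot u^0 .
\]
If $K$ is invertible, let $p^0\in H^1(D)$ be the solution with median $0$ of
\begin{equation}\label{reyn}
\int_DK(f-\nabla p^0)\cdot\nabla\psi=0\qquad\forall\psi\in H^1(D).
\end{equation}
Then $p^\e$ converges to $p^0$ in the sense {\rm(\ref{pmeas})}. Moreover, with $g=f-\nabla p^0$ and for every $\psi\in C_c^\infty(D)^m$,
\begin{equation}\label{corr}
\Bigl|u^\e-\sum_j\psi_jU^j_\e\Bigr|_\e^2\to\int_DK(g-\psi)\cdot(g-\psi).
\end{equation}
\end{theorem}
\begin{proof}
Let $u$ be a limit point given by Proposition \ref{pvel}. If $K\xi=0$ then $\sum\xi_jU^j=0$, and (\ref{recip}) gives $\xi\cdot u=0$. So $u$ takes values in the range of $K$. When the rank is at most one, it follows that $u=0=u^0$.

Let $K$ be invertible. We take $w=\varphi U^j_\e$ in (\ref{var}). By (\ref{recip}), (\ref{pflux}) and (\ref{erg}),
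\[
\int_D\varphi u_j+\int_D\varphi\,(K\nabla p^0)_j=\int_D\varphi\,(Kf)_j .
\]
Thus $u=K(f-\nabla p^0)$. The divergence condition on $u$ and the density of smooth functions in $H^1(D)$ give (\ref{reyn}). This determines $p^0$ and $u$, so the whole family converges.

In both cases the energies converge by (\ref{apriori}). Finally we expand the square in (\ref{corr}) and use (\ref{recip}), (\ref{osc}) and $\int f\cdot u^0=\int Kg\cdot g$.
\end{proof}

\begin{corollary}\label{examples}
The conclusions of Theorem {\rm\ref{main}} hold in the following cases.

{\rm(i)} $m=d$ and $\cF$ is the complement of the closed unit balls centred at the points of a Poisson process of any positive intensity.

{\rm(ii)} $m=d$ and $\cF$ is the interior of the union of the closed cubes of a randomly shifted unit grid which are kept, independently, with any probability less than $1$.

{\rm(iii)} $m=2$, $d=3$ and $\cF=\{h_-(y')<y_3<h_+(y')\}$, where $(h_-,h_+)$ is continuous, stationary and ergodic, the gap $h=(h_+-h_-)_+$ satisfies $\be h^3<\infty$, and $\{h>0\}$ has at most one unbounded component.
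\end{corollary}
\begin{proof}
In cases (i) and (ii), (\ref{H1}) is the uniqueness of the unbounded vacant component \cite{MR} and of the infinite cluster \cite{BuK}. The matrix $K$ is scalar by symmetry. Up to a constant factor, $\tau(0)$ is the mean exit time from $\cF$ of a Brownian motion $X$ started at $0$. A given path of diameter $r$ lies in $\cF$ with probability at most $Ce^{-cr}$. By Brownian scaling,
\[
\langle\tau\rangle\le C\int_0^\infty\be\exp\bigl(-c\sqrt t\max_{[0,1]}|X|\bigr)dt=C\,\be\bigl(\max_{[0,1]}|X|\bigr)^{-2}<\infty .
\]

In case (iii) there is no condition on the rank, and only $\langle\tau\rangle<\infty$ needs a proof. By Poincar\'e's inequality in $y_3$, the torsion function of $\cF\cap\{|y'|<L\}$ has integral at most $\int_{|y'|<L}h^3$. At a point $z$ with $|z'|<L-r$, it dominates the torsion function of $\cF\cap\{|y'-z'|<r\}$, whose value at $z$ is a stationary field. We take expectations and let $L\to\infty$, then $r\to\infty$. This gives $\langle\tau\rangle\le\be h^3$.
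\end{proof}

The condition on the rank cannot be removed. The medium below consists of horizontal sheets joined by rare ramps. At certain scales every horizontal circulation has to climb these ramps, which is impossible in a closed container.

\begin{theorem}\label{counter}
Let $m=d=3$, $D=(0,1)^3$ and $f=x_1e_2$. There is a stationary ergodic set $\cF$, almost surely connected and with bounded $\tau$, such that $K$ has rank $2$ and $u^0\ne0$, whereas $|u^{\e_n}|_{\e_n}\to0$ and $u^{\e_n}\to0$ in $L^2(D)^3$ almost surely along a deterministic sequence $\e_n\to0$.
\end{theorem}
\begin{proof}
\emph{Step 1: the medium.} Define powers of two by
\[
H_1=1,\qquad S_n=4^nH_n,\qquad L_n=(S_nH_n)^6,\qquad H_{n+1}=L_n^7H_n,
\]
and let $a_n(i)=(\lfloor i/L_n\rfloor\bmod(2S_n+1))-S_n$. We call $j\in\bz$ an $n$-wall if $j\equiv L_n/2\pmod{L_n}$. This happens for at most one $n$. We call $n$-blocks the intervals $[lH_n,(l+1)H_n)$, $l\in\bz$. Consider the graph on $\bz^3$ in which $(i,j,k)$ is joined
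\begin{itemize}
\item to $(i+1,j,k)$ in all cases;
\item to $(i,j+1,k)$ if $j$ is not a wall;
\item to $(i,j+1,k')$, where $k'=k+H_na_n(i)$, if $j$ is an $n$-wall and $k,k'$ lie in the same $(n+1)$-block.
\end{itemize}
These rules involve only residues of $i,j,k$. We shift the residues by a Haar distributed element of the profinite completion of $\bz^3$, and we translate the picture by a uniform vector of the unit cube. The result is stationary and ergodic, since the translations form a dense subgroup of a compact group. We omit these shifts from the notation.

Edges of the first two kinds are drawn as segments and thickened to open tubes of radius $1/10$. An edge of the third kind is drawn as the broken line through $(i,j+\frac13,k)$ and $(i,j+\frac23,k')$, and its tube has radius $1/(100S_nH_n)$. Two tubes meet only within distance $1/4$ of a common vertex. Let $\cF$ be their union. It misses a periodic array of vertical columns, so $\tau$ is bounded.

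Each sheet $\{k={\rm const}\}$ is connected, because $a_n$ takes the value $0$. Since $a_n$ also takes the value $1$, the sheets of an $n$-block are connected to each other, by induction on $n$. Almost surely any two heights lie in a common block. Thus $\cF$ is connected.

\emph{Step 2: two stationary flows.} Let $\phi_v$ be a fixed smooth radial probability density supported in $B(v,1/20)$. To an edge $e$ from $v$ to $v'$ we attach a smooth field $V_e$ with divergence $\phi_v-\phi_{v'}$. It is obtained by mollifying the unit current along $e$ at half the radius of its tube, and adding radial fields at both ends. Then $\int V_e=v'-v$. Moreover $\|\nabla V_e\|_2^2\le C(S_nH_n)^5$ at an $n$-wall, and $\|\nabla V_e\|_2^2\le C$ elsewhere. The sum $V^1$ of the fields $V_e$ of the first kind belongs to $\mathcal V$, and $\langle V^1\rangle=e_1$.

Next we put a unit current on all the other edges. At an $n$-wall $j$, the vertex $(i,j,k)$ has no outgoing edge if $k+H_na_n(i)$ leaves the $(n+1)$-block of $k$. The vertex $(i,j+1,k)$ has no incoming edge if $k-H_na_n(i)$ leaves it. In each period of $a_n$ these two defects are equally numerous, by symmetry. We cancel them by sending the excess along the row $(\cdot,j,k)$, through the first edge of the period with $a_n=0$, and along the row $(\cdot,j+1,k)$. This adds currents at most $L_n^2$, for a proportion at most $2S_nH_n/H_{n+1}$ of the heights $k$. So the currents attached to the $n$-walls define an element of $\mathcal D^3$ with squared norm at most
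\[
C(S_nH_n)^5\Bigl(\frac1{L_n}+L_n^4\frac{S_nH_n}{H_{n+1}}\Bigr)\le\frac C{S_n}.
\]
The series converges in $\mathcal H^3$, and we obtain $V^2\in\mathcal V$ whose mean $\xi$ has $\xi_2=1$.

By (\ref{cell}), the means of the elements of $\mathcal V$ are orthogonal to $\ker K$. So the range of $K$ contains $e_1$ and $\xi$. For $\psi\in C_c^\infty(D)$, the field $v=(\xi\cdot\nabla\psi)e_1-(\partial_1\psi)\xi$ is then admissible in the definition of $u^0$, and $\int f\cdot v=\int\psi$. Hence $u^0\ne0$.

\emph{Step 3: the force is almost a gradient.} Let $\ell=\sqrt{S_n}L_n$ and $\e_n=1/\ell$. Outside an event of probability $O(S_n^{-1/2})$, the function $a_n$ is nondecreasing on $[-3\ell,3\ell]$, and this interval contains no wall of level larger than $n$. By the Borel--Cantelli lemma this holds for all large $n$. On this interval we then have $L_na_n(i)=i-i_0+O(L_n)$ for some constant $i_0$.

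Let $t(j)\in\{0,\dots,L_n-1\}$ be the residue of $j-L_n/2-1$, so that $t=L_n-1$ exactly at the $n$-walls. Let $\alpha(i,j)$ be the mean of $a_n(i),\dots,a_n(i+w-1)$, where $w=L_n-t(j)$. We define
\[
q(i,j,k)=L_n^2\lfloor k/H_n\rfloor+i_0j+L_nt(j)\alpha(i,j).
\]
Let $d_e$ be the increment of $q$ along an edge $e$, minus the circulation of $y_1e_2$. This circulation is $0$ for the first kind and $i$ for the others. At an $n$-wall the increment is $L_na_n(i)+i_0$, so $d_e=O(L_n)$. The other edges preserve $\lfloor k/H_n\rfloor$. Along them $\alpha$ changes by $O(1/w)$, and only if $a_n$ jumps in $[i,i+w]$, which concerns a proportion $O(w/L_n)$ of the indices $i$. So the mean of $d_e^2$ over the edges starting in $[-2\ell,2\ell]^3$ is at most
\[
CL_n^2+CL_n^4\cdot\frac1{L_n}\sum_{w=1}^{L_n}\frac w{L_n}\,\frac1{w^2}\le CL_n^2\log L_n .
\]

Near a vertex $v=(i,j,k)$ we put $\tilde q(y)=q(v)+i(y_2-j)$. In the tube of $e$ we interpolate between the functions attached to its two ends, with a cut-off in $y_1$ or $y_2$ which varies in the middle third. Then $|\nabla\tilde q-y_1e_2|\le C(1+|d_e|)$ in this tube, whose volume is bounded. Therefore $q^n(x)=\e_n^2\tilde q(x/\e_n)$ satisfies
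\[
\|f-\nabla q^n\|_{L^2(\Om^{\e_n})}^2\le C\e_n^2L_n^2\log L_n\le C\frac{\log S_n}{S_n}\to0 .
\]
Since $|u^{\e_n}|^2_{\e_n}=\int(f-\nabla q^n)\cdot u^{\e_n}$ and $\tau$ is bounded, (\ref{weight}) gives both convergences. By Theorem \ref{main}, $K$ is not invertible, so its rank is $2$.
\end{proof}

\section{Concluding remarks}\label{s6}

Theorem \ref{main} extends to the steady Navier--Stokes equations with unit viscosity when $d\le3$. In our scaling this adds $\e^4(v^\e\cdot\nabla)v^\e$ to (\ref{stokes}), where $v^\e$ is the new velocity. The energy identity still gives $|v^\e|_\e\le C$. As $|\Om^\e|\le C$, Sobolev's inequality yields
\[
\e^4\Bigl|\int(v^\e\cdot\nabla)v^\e\cdot w\,d\lambda\Bigr|\le C\e|v^\e|_\e^2|w|_\e .
\]
With $w=v^\e-u^\e$ we get $|v^\e-u^\e|_\e\le C\e$, so the limit velocity is the same.

One may also weaken (\ref{H1}). Suppose that $\cF$ is the disjoint union of finitely many stationary open sets, each of which satisfies the assumptions of Theorem \ref{main}. The flows in these sets do not interact, and the limit is the sum of the corresponding Darcy velocities, each with its own pressure.

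Finally, our results are qualitative. They give no rate of convergence, and they do not determine the densities for which $K$ is positive in Corollary \ref{examples}.

\end{document}
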